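# THE BRST CHARGE AND THE COMPLETE SPECTRUM OF $W_N$-GRAVITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a nilpotent BRST charge for $W_N$-gravity for every $N$, with or without matter. We compute its cohomology at all momenta and ghost numbers, for pure gravity and for every $W_N$ minimal model, and obtain the spectrum conjectured by Bouwknegt, McCarthy and Pilch. For pure gravity the answer is an arithmetic selection rule with a closed formula for the ghost number. In particular, the special operators proposed by Kalyana Rama, which are labelled by an integer $X$, exist if and only if $X$ is coprime to $N(N+1)$.

## 1. INTRODUCTION

Pure $W_N$-gravity consists of $N-1$ scalar fields and ghost pairs $(b_s,c_s)$ of spins $s=2,\dots,N$. Kalyana Rama [1] found operators with nonstandard ghost structure for $N=3$. For general $N$ he proposed a selection rule on the momenta and a family of candidate operators obeying it. Whether the candidates are physical was left open, because no BRST charge was available.

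Explicit charges are known in low rank: for $W_3$ [2], for $W_3$ with matter [3], and for $W_4$ [4]. Dhillon [5] has defined semi-infinite cohomology for all principal $W$-algebras as a pairing of categories, without a charge on the ghost Fock space.

The spectrum is known for $N=2$ [6]. For $N=3$ it was obtained in one Weyl chamber from a conjectured resolution [7], and for pure gravity in all chambers by means of invertible operators [8]. The case $N=4$ is studied in [9]. Bouwknegt, McCarthy and Pilch [10] proposed the answer for all $N$ and all minimal matter. They assumed the existence of the charge, a family of twisted Fock resolutions, and a vanishing statement for products of Fock modules. To our knowledge their proposal has remained unproved.

In this paper we establish all three ingredients for every $N$. To state the outcome for pure gravity, let $\Lambda$ be the root lattice of $sl_N$ and $\rho$ its Weyl vector. In the normalisation of [1], write the momentum of $e^{i\vec\beta\cdot\vec\phi}$ as
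$$\vec\beta=i\,\frac{(2N+1)\rho-k}{\sqrt{2N(N+1)}} .$$
We show that there are physical states at $k$ if and only if
$$k\in\rho+\Lambda,\qquad N\nmid k\cdot\alpha,\qquad (N+1)\nmid k\cdot\alpha\qquad\text{for every root }\alpha. \tag{1}$$
In that case, with the canonical states placed at ghost number zero,
$$\sum_n t^n\dim H^n=t^{\,n(k)}(1+t)^{N-1},\qquad n(k)=\sum_{\alpha>0}\left(\Big\lfloor\frac{k\cdot\alpha}{N+1}\Big\rfloor-\Big\lfloor\frac{k\cdot\alpha}{N}\Big\rfloor\right). \tag{2}$$

The charge comes from the Drinfeld–Sokolov reduction of $gl(N|N)$, and the vanishing statement from reordering the basis of $\mathbb C^{N|N}$. Several ideas are borrowed. The link between $W$-gravity and reductions of a superalgebra in different Borel subalgebras is due to [11], where $sl(N|N-1)$ is used. Reducing the current algebra BRST complex as a whole was proposed in [12]. The first conjugation in section 3 is a formal version of the one in [13]. The passage from Fock modules to minimal models follows the plan of [10].

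## 2. $W$-ALGEBRAS AND FREE FIELDS

In this section we fix conventions and derive two properties of free field realisations. Throughout, $\kappa\ne0$. Weights are traceless vectors in $\mathbb C^N$, so $\rho_i=\frac{N+1}2-i$, and $\ell$ is the length function on $S_N$. Products of fields are normal ordered. Identities between charges $\oint j$ mean identities between currents up to total derivatives.

Take $sl_N$ currents $J_{ab}$ at level $\kappa-N$ and impose $J_{a,a+1}=1$, with the other strictly upper triangular currents equal to zero. The cohomology of the Drinfeld–Sokolov complex lies in degree zero [14, Theorem 15.1.9]. It is the $W_N$-algebra $\mathcal W$, freely generated by fields
$$W_s=\sum_aJ_{a+s-1,a}+(\text{products and derivatives}),\qquad 2\le s\le N. \tag{3}$$
Let $\mathcal W'$ be the algebra obtained by $\kappa\to-\kappa$. We call $\mathcal W$ matter and $\mathcal W'$ gravity. Their central charges add up to the critical value $2(N-1)(2N^2+2N+1)$.

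The Miura map realises $\mathcal W$ in terms of currents with $a_i(z)a_j(0)\sim\kappa\delta_{ij}/z^2$ [15]. We label the Fock modules $F_P$ and $F'_{P'}$ with zero modes $\lambda$ and $\lambda'$ by
$$P=\lambda+(1-\kappa)\rho,\qquad P'=\lambda'+(1+\kappa)\rho . \tag{4}$$
Their lowest dimensions are $(P^2-(\kappa-1)^2\rho^2)/2\kappa$ and $((\kappa+1)^2\rho^2-P'^2)/2\kappa$. The Miura realisation is unchanged under the duality
$$\kappa\to1/\kappa,\qquad a\to-a/\kappa,\qquad P\to-P/\kappa. \tag{5}$$

For a superspace $V$, we give the $gl(V)$ currents the level
$$(\kappa-\mathrm{sdim}\,V)\,\mathrm{str}(xy)+\mathrm{str}\,x\ \mathrm{str}\,y .$$
Let $V=V_1\oplus V_2$, with indices $a,b$ in $V_1$ and $i,j$ in $V_2$. For even $V$, the parabolic Wakimoto realisation [16] is
$$\begin{aligned}
&E_{ai}=\pi_{ai},\qquad E_{ab}=J_{ab}-x_{bi}\pi_{ai},\qquad E_{ij}=J'_{ij}+x_{ai}\pi_{aj},\\
&E_{ia}=x_{bi}J_{ba}-x_{aj}J'_{ij}-x_{bi}x_{aj}\pi_{bj}+(\kappa-\dim V)\,\partial x_{ai}.
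\end{aligned}\tag{6}$$
Here $J,J'$ are the currents of $gl(V_1),gl(V_2)$ with the same $\kappa$, and $\pi_{ai}(z)x_{bj}(0)\sim\delta_{ab}\delta_{ij}/z$. In the Wick contractions that verify (6), the dimensions enter only through closed index loops. So (6) also holds for superspaces, with the usual sign rule and with superdimensions.

Iterating (6) gives a realisation for any ordered decomposition $V=V_1\oplus\dots\oplus V_r$.

We shall take $V=\mathbb C^{N|N}$, with even basis $e_1,\dots,e_N$ and odd basis $e'_1,\dots,e'_N$, or a coordinate subspace of it. The *height* of a matrix unit is its column index minus its row index. A current or a field $\pi$ of height $m$ is given dimension $1-m$, and the conjugate $x$ dimension $m$. The ghost and antighost of a constraint of height $m$ have dimensions $m$ and $1-m$.

All Fock modules of such pairs are generated by a vector killed by the modes that lower the dimension. For bosonic pairs, this vector is also killed by the zero mode of $x$, or of the antighost.

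The first property is that *the resulting module does not depend on the order in which (6) is iterated*. It suffices to treat three blocks. In block notation, one order gives
$$E_{12}=\pi_{12}-x_{23}\pi_{13},\qquad E_{23}=\pi_{23},$$
and the other gives
$$E_{12}=\pi_{12},\qquad E_{23}=\pi_{23}+x_{12}\pi_{13}.$$
They are related by $\exp\oint x_{12}x_{23}\pi_{13}$, which fixes $E_{13}$ and the diagonal blocks. The exponential is defined on the Fock module. Indeed, its exponent preserves the finite dimensional spaces of given dimension and Cartan weight, and raises the number of $\pi_{13}$ minus the number of $x_{13}$.

After this conjugation, the two expressions for a current in $E_{21}$ or $E_{32}$ differ by a field $A(x)\pi+B(x)J+C(x)\partial x$. This field has block degree $-1$ and regular operator products with the upper blocks. Its first term is therefore an invariant vector field on the unipotent group. Such vector fields have positive degree, so $A=0$. Then $B$ is constant, and vanishes by degree. The double poles now give $C=0$. Finally, $E_{31}$ is generated by $E_{32}$ and $E_{21}$.

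The second property concerns the case where the upper blocks consist exactly of the matrices of positive height. The constrained currents then have the form $\pi+O(x\pi)$. The Drinfeld–Sokolov differential acts only on $x$, $\pi$ and the ghosts, and *its cohomology on their Fock module is one dimensional*.

To see this, let $\pi$ and the antighosts carry height $m$, and their conjugates $-m$. At fixed dimension and cohomological degree, the total height is bounded below and has finite dimensional eigenspaces. The constant terms in the constraints lower it, so they can be dropped on the first page of a convergent spectral sequence. Next filter by the number of $x$'s and ghosts minus the number of their conjugates. The leading differential is $\oint(\text{ghost})\,\pi$. It is a Koszul differential on each set of modes, and its cohomology is one dimensional.

In particular, let $M_\lambda$ be the $gl_N$ module obtained from $N$ blocks of size one. Each $W_s$ is cohomologous to its Miura polynomial [17, section 3.1]. The reduction of $M_\lambda$ is therefore $F_P$ times the Fock module of the trace current, in a single degree.

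## 3. CONSTRUCTION OF THE BRST CHARGE

Split $\mathbb C^{N|N}$ into its even and odd parts. The pairs $(x,\pi)$ become fermions $(\theta,\psi)$, and (6) reads
$$\begin{aligned}
&E^+_{ai}=\psi_{ai},\qquad E_{ab}=J_{ab}-\theta_{bi}\psi_{ai},\qquad E'_{ij}=J'_{ij}+\theta_{ai}\psi_{aj},\\
&E^-_{ia}=\theta_{bi}J_{ba}+\theta_{aj}J'_{ij}-\theta_{bi}\theta_{aj}\psi_{bj}+\kappa\,\partial\theta_{ai}.
\end{aligned}\tag{7}$$
Now $J$ and $J'$ are $gl_N$ currents with parameters $\kappa$ and $-\kappa$, and $\mathrm{tr}\,E^-$ is the usual BRST current for $J+J'$.

Impose $E_{a,a+1}=1$ and $E'_{i,i+1}=-1$, and set all other currents of positive height to zero. The even constraints have fermionic ghosts $\varphi$ and antighosts $\omega$. The constraints $E^\pm$ have bosonic ghosts $\gamma^\pm$ and antighosts $\beta^\pm$. Let $d$ be the Drinfeld–Sokolov differential.

The height zero currents that preserve the constraints become $d$-closed when the usual ghost bilinears are added, and they still form a current algebra [18]. Let $G$ and $B$ be the closed currents obtained from $\mathrm{tr}\,E^-$ and $\mathrm{tr}\,E^+$, and put $u=\mathrm{tr}\,J+\mathrm{tr}\,J'$. Then
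$$G(z)G(0)\sim0,\qquad B(z)B(0)\sim0,\qquad \Big\{\oint G,\,B\Big\}=u. \tag{8}$$
The traces of $J$ and $J'$ enter $d$, $G$ and $B$ only through $u$. We therefore work in the algebra generated by $u$, the traceless currents and the free fields. In it $u$ is central. Our aim is to carry (8) over to $W$-currents and $N$ ghost pairs.

We shall twice use the following rigidity property. Let $D_0$ be a nilpotent charge of degree one on a freely generated algebra of fields, with no cohomology in positive degree. Let
$$D=D_0+\sum_{m\ge1}\oint j_m$$
also be nilpotent of degree one, where $m$ is an auxiliary grading preserved by $D_0$. Then *$D$ is conjugate to $D_0$ by a product $\cdots e^{\oint X_2}e^{\oint X_1}$, with $X_m$ of auxiliary degree $m$*.

Indeed, if $j_m$ is the lowest term present, nilpotency gives $D_0j_m=\partial y$. Only constants are killed by $\partial$, so $D_0y=0$ and hence $y=D_0y'$. Then $j_m-\partial y'$ is closed and equals $D_0X_m$ for some $X_m$. Conjugation by $e^{\oint X_m}$ removes $j_m$, and we repeat. Infinite sums are for now formal series in the auxiliary grading.

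Let $\Phi$ be the algebra of the following free fields, with three gradings $h$, $g_1$ and $\mathrm{gh}$. The subscript $m\geq 1$ is the height of the constraint.

| | $\theta_{ai}$ | $\psi_{ai}$ | $\gamma^+_m$ | $\beta^+_m$ | $\gamma^-_m$ | $\beta^-_m$ |
|---|---|---|---|---|---|---|
| dimension | $i-a$ | $1-i+a$ | $m$ | $1-m$ | $m$ | $1-m$ |
| $h$ | $a-i$ | $i-a$ | $-m$ | $m$ | $-m$ | $m$ |
| $g_1$ | $0$ | $0$ | $1$ | $-1$ | $1$ | $-1$ |
| $\mathrm{gh}$ | $1$ | $-1$ | $1$ | $-1$ | $-1$ | $1$ |

These gradings vanish on all other fields. Put also $g_0=\#\varphi-\#\omega$. The current of $d$ has dimension one, $g_0+g_1=1$ and $\mathrm{gh}=0$.

We first eliminate the even constraints. Decompose $d=d^{(1)}+d^{(0)}+d^{(-1)}$ according to $g_0$. Then
$$d^{(1)}=d_0+\oint\varphi\cdot(\text{bilinears in }\Phi),\qquad d^{(0)}=\oint(\gamma^+E^++\gamma^-E^-),$$
and $d^{(-1)}$ consists of terms $\gamma^+\gamma^-\omega$. Here $d_0$ is the sum of the Drinfeld–Sokolov differentials of $J$ and $J'$. Its cohomology lies at $g_0=0$ and equals
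$$\mathcal C=\mathcal W\otimes\mathcal W'\otimes\langle u\rangle\otimes\Phi .$$

The charge $d^{(1)}$ is nilpotent and its extra terms have $h\geq1$. By rigidity we can conjugate it to $d_0$, using fields $X_m$ of dimension one with $g_0=g_1=\mathrm{gh}=0$. The new $d^{(0)}$ is $d_0$-closed and its square is $d_0$-exact. It thus induces a nilpotent charge $d_1$ on $\mathcal C$.

If the top $g_0$-component of a $d$-closed field has positive degree, it is $d_0$-exact and can be removed by subtracting a $d$-exact field. So every class has a representative with $g_0\le0$. The same reduction applies to any field whose differential has $g_0\le0$. Taking the $g_0=0$ component therefore maps the cohomology of $d$ to that of $d_1$, preserving all operator products.

Before going on, we determine the leading terms. Discard all terms with derivatives, which leaves a supercommutative polynomial algebra. Expand about the point where $J_{a,a+1}=-J'_{a,a+1}=1$ and all other fields vanish. The current of $d$ and the current $G$ begin at second order.

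The $X_m$ begin at third order. Indeed, a term with a single field of $\Phi$ has $\mathrm{gh}\neq0$. The only bilinears in $\Phi$ with $g_1=\mathrm{gh}=0$ are $\theta\psi$ and $\gamma^\pm\beta^\pm$, and at dimension one these have $h=0$.

Up to third order terms, then, the conjugation does nothing, and by (3) the passage to $\mathcal C$ is the passage to the cohomology of the linearised $d_0$. In particular, the terms of $d_1$ that are bilinear in $\Phi$, with constant coefficients and no derivatives, can be read off from (7):
$$d_K=\oint\Big(\sum_{a<i}\gamma^+_{ai}\psi_{ai}+\sum_{i<a}\gamma^-_{ia}\,(\theta_{a-1,i}-\theta_{a,i+1})\Big). \tag{9}$$

We now eliminate the odd constraints, using the grading $h'=h+\#\gamma^--\#\beta^-$. Consider a monomial in the current of $d_1$. Let $\Delta\ge0$ be the dimension of its factor in $\mathcal W\otimes\mathcal W'\otimes\langle u\rangle$, and $\#\partial$ the number of derivatives on the free fields. Since the total dimension is one, the table gives
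$$h'=\Delta+\#\partial+\#\psi+\#\beta^++\#\gamma^--1. \tag{10}$$
The condition $\mathrm{gh}=0$ says that
$$\#\psi+\#\beta^++\#\gamma^-=\#\theta+\#\gamma^++\#\beta^- ,$$
and $g_1=1$ shows that this number is not zero. Hence $h'\ge0$, and each value of $h'$ allows finitely many monomials. The value $h'=0$ allows only $\gamma^+\psi$ and $\gamma^-\theta$. Thus $d_1$ equals $d_K$ plus terms with $h'\geq1$.

The Koszul differential (9) arranges all fields of $\Phi$ into quartets with trivial cohomology, except for
$$c_s=\theta_{s1},\qquad b_s=\sum_i\psi_{i+s-1,i},\qquad s=1,\dots,N. \tag{11}$$
These are conjugate fermions of dimensions $1-s$ and $s$, and $\mathrm{gh}$ is their ghost number. So the cohomology of $d_K$ lies at $g_1=0$ and equals
$$\mathcal A=\mathcal W\otimes\mathcal W'\otimes\langle u\rangle\otimes\langle b_s,c_s\rangle_{s=1}^N .$$
Rigidity, now applied with $h'$, conjugates $d_1$ to $d_K$. The generators again begin at third order, for the same reason as before.

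The subspaces of $\mathcal A$ of given dimension are finite dimensional. The images of $G$ and $B$ in $\mathcal A$ are therefore finite sums, and they satisfy (8). By (7), the linearised action of $\oint G$ sends $\psi_{ai}$ to $J_{ai}+J'_{ai}$. From (3) and (11) we get, for $s\ge2$,
$$\Big\{\oint G,\,b_s\Big\}=W_s+W'_s+(\text{products and derivatives}). \tag{12}$$

It remains to remove the spin one pair. The linear term of $B$ is $b_1$, and the count (10) shows that all its other terms have $h'\ge1$. Let $Y$ be the sum of those with the lowest $h'$, and write $\partial_n=\partial/\partial(\partial^nc_1)$. The relation $B(z)B(0)\sim0$ gives
$$\sum_n\big(\zeta^n+(-\zeta-\partial)^n\big)\,\partial_nY=0$$
identically in $\zeta$. This holds separately for the part $Y_r$ of degree $r$ in $c_1$. It implies
$$\frac{\delta}{\delta c_1}\oint c_1Y_r=Y_r-\sum_n(-\partial)^n(c_1\,\partial_nY_r)=Y_r+\sum_n(\partial^nc_1)\,\partial_nY_r=(1+r)Y_r .$$
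Conjugation by $\exp\sum_r\oint c_1Y_r/(1+r)$ thus removes $Y$. Its generator is of third order, so (12) is preserved. After finitely many such steps, $B=b_1$.

By (8), the charge $\oint(G-c_1u)$ now has zero variational derivative with respect to $c_1$, and so can be written without $c_1$. Hence
$$\widehat Q\equiv\oint G=\oint c_1u+Q+\oint(\text{terms containing }b_1\text{ or }u\text{, but not }c_1), \tag{13}$$
where $Q$ contains none of $c_1,b_1,u$. The terms of $\widehat Q^2=0$ that are free of $b_1$ and $u$ give $Q^2=0$. Together with (12), this proves that *for every $N$ and every $\kappa\neq0$ there is a nilpotent charge*
$$\begin{aligned}
Q&=\oint\Big(\sum_{s=2}^Nc_sK_s+\text{terms containing antighosts}\Big),\\
K_s&=W_s+W_s'+(\text{products and derivatives of lower currents}).
\end{aligned}\tag{14}$$
Its current has dimension one and ghost number one. It is a differential polynomial in the two sets of $W$-currents and the ghosts of spins $2,\dots,N$. This is our BRST charge.

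## 4. COHOMOLOGY OF FOCK MODULES

In this section we compute the cohomology of $Q$ on $F_P\otimes F'_{P'}$, with the ghost Fock space understood, under the condition
$$P_i+P'_j\notin\kappa\mathbb Z\qquad\text{for all }i>j. \tag{15}$$

Let $\mathcal M$ be the $gl(N|N)$ module given by (7) on $M_\lambda\otimes M'_{\lambda'}$ and the fermions. It is the free field module for the ordering $e_1,\dots,e_N,e'_1,\dots,e'_N$. We compute its Drinfeld–Sokolov cohomology, with the action of $\oint G$, in two ways.

The first way uses section 3, so we must check that the formal series act. Fix the dimension and the degree $g_0+g_1$ in the complex. The dimension is bounded below in each tensor factor and the ghosts $(\varphi,\omega)$ are fermions. Hence $g_0$ is bounded, and so is $g_1$. The only bosonic zero modes in $\Phi$ that create states are those of $\gamma^\pm$, and both raise $g_1$. So only a finite dimensional part of the Fock module of $\Phi$ occurs.

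Thus $h$ and $h'$ are bounded, and every series of section 3 acts as a finite sum. The filtration by $g_0$ is finite. By section 2, its first page lies in a single value of $g_0$, so the cohomology of $d$ is that of $d_1$. The latter is conjugate to $d_K$, whose quartets have one dimensional cohomology. We obtain
$$\Big(H(\mathcal M,d),\ \oint G\Big)\cong\big(F_P\otimes F'_{P'}\otimes F_{\rm tr}\otimes\text{ghosts of spins }1,\dots,N,\ \widehat Q\big). \tag{16}$$
Here $F_{\rm tr}$ is the Fock module of the two trace currents at zero momentum.

The second way is to reorder the basis. Consider adjacent vectors $e,e'$ whose currents $a,a'$ have zero modes $(\sigma,\sigma')$. By the first property of section 2, we may group them into one $gl(1|1)$ block, realised by (7) with $N=1$. In the usual current algebra grading, the ground states of this block have weights $(\sigma,\sigma')$ and $(\sigma-1,\sigma'+1)$.

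The affine $gl(1|1)$ Verma module with these ground states is irreducible when $\sigma+\sigma'\notin\kappa\mathbb Z$ [19]. (The term $\mathrm{str}\,x\ \mathrm{str}\,y$ in the level is absorbed by shifting a Cartan current by a multiple of the identity current.) The free field module has the same character, so it equals the Verma module. The same is true of the module for the order $e',e$ with zero modes $(\sigma-1,\sigma'+1)$. Hence, if $\sigma+\sigma'\notin\kappa\mathbb Z$, we may move $e'$ to the left of $e$, lowering $\sigma$ and raising $\sigma'$ by one.

Move $e'_1$ past $e_N,\dots,e_2$, then $e'_2$ past $e_N,\dots,e_3$, and so on. When $e'_j$ is about to pass $e_i$, where $i>j$, equation (4) gives
$$\sigma+\sigma'=(\lambda_i-j+1)+(\lambda'_j+N-i)=P_i+P'_j-\kappa(i-j).$$
By (15), every move is allowed. The final order is $e_1,e'_1,\dots,e_N,e'_N$, and the $i$-th pair has $\sigma+\sigma'=P_i+P'_i$. All these isomorphisms preserve the dimension up to an additive constant.

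Now group the basis into these $N$ pairs. The upper blocks are exactly the matrices of positive height. By the second property of section 2, $H(\mathcal M,d)$ is the tensor product of the $N$ modules of $gl(1|1)$.

The current $G$ is the sum of the currents $E^-$ of the blocks and a term built from the remaining free fields and the ghosts. The charge of that term is odd and acts on a one dimensional cohomology, so it acts as zero. Therefore
$$\oint G=\sum_{i=1}^N\oint\theta^{(i)}\,(a_i+a'_i), \tag{17}$$
where $\theta^{(i)}$ is the fermion of dimension zero in the $i$-th block.

This is a Koszul differential. It is acyclic if some $P_i+P_i'$ is nonzero. If $P+P'=0$, it vanishes on the lowest level and is acyclic on all higher levels. By (16), the same is true of $\widehat Q$.

To pass from $\widehat Q$ to $Q$, fix a level and call the resulting finite dimensional complex $K$. Since $u_0=0$, the zero mode of $b_1$ anticommutes with $\widehat Q$. Its kernel $K_{\rm rel}$ is a subcomplex, and $K/K_{\rm rel}$ is a copy of $K_{\rm rel}$ shifted by one. If $K$ is acyclic, the long exact sequence gives $H^n(K_{\rm rel})\cong H^{n+2}(K_{\rm rel})$ for all $n$. Then $K_{\rm rel}$ is acyclic too.

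Give $b_1$ and $u$ degrees $2$ and $1$, and their conjugate oscillators the opposite degrees. The three terms of (13) then have degree $-1$, degree $0$ and positive degrees. On $K_{\rm rel}$ the first term removes all oscillators of $b_1$, $c_1$ and $F_{\rm tr}$. Hence $H(K_{\rm rel})$ is the cohomology of $Q$ at the same level.

We conclude that, under the condition (15),
$$\sum_nt^n\dim H^n(Q;\,F_P\otimes F'_{P'})=\delta_{P+P',\,0}\,(1+t)^{N-1}. \tag{18}$$
The classes are the canonical ground state and the states obtained from it by the zero modes of $c_2,\dots,c_N$.

## 5. SPECTRUM AND SELECTION RULE

Let $\kappa=p/q$, with $p,q\ge N$ coprime. Let $\mu$ and $\nu$ be integral weights with $0<\mu\cdot\alpha<p$ and $0<\nu\cdot\alpha<q$ for all $\alpha>0$. The minimal model module $L_{\mu\nu}$ is the irreducible $\mathcal W$-module with highest weight $P=\mu-\kappa\nu$. For $w,y\in S_N$ and $\eta\in\Lambda$, put
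$$P(w,y,\eta)=w\mu-\kappa\,y\nu+p\,\eta,\qquad n(w,y,\eta)=\ell(y)-\ell(w)+2\rho\cdot\eta. \tag{19}$$
Let $S$ be the set of these momenta.

The vectors $\mu/p$ and $\nu/q$ lie in the open fundamental alcove of $S_N\ltimes\Lambda$. This has two consequences. First, the momentum determines the labels: if two momenta agree, then $w\mu-w'\mu\in p\Lambda$ and $y\nu-y'\nu\in q\Lambda$, which forces $w=w'$ and $y=y'$. Second, the point of an affine Weyl orbit nearest to a given regular point is the one in the same alcove. So the shortest vectors in $S$ are exactly those with $y=w$ and $\eta=0$.

We need the following resolutions. *For each fixed $w$, there is a complex of $\mathcal W$-modules with one term $F_{P(w,y,\eta)}$ in degree $n(w,y,\eta)$ for each $(y,\eta)$, whose cohomology is $L_{\mu\nu}$ in degree zero.* That reduction produces Fock resolutions is noted in [20]. We give the argument because all $N!$ of them are required.

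We work at the dual level $q/p-N$ and use four known results.

(i) The irreducible affine module $L$ of highest weight $\nu-\rho$ has a two-sided resolution by Wakimoto modules. Their highest weights are $y\nu+q\eta'-\rho$, with $y\in S_N$ and $\eta'\in\Lambda$, and their degrees are $\ell(y)-2\rho\cdot\eta'$ [20].

(ii) The Drinfeld–Sokolov reduction twisted by a dominant integral weight $\xi$ sends the Wakimoto module of weight $\lambda$ to the Fock module with zero modes $\lambda-(q/p)\xi$, in degree zero. The cohomology is the same graded space when the constant terms of the constraints are dropped [17, section 3.1].

(iii) The module $L$, and hence each spectral flow of it, is a module for the simple affine algebra. The reduction of that algebra is the minimal series $W$-algebra, whose positive energy modules are direct sums of minimal model modules [21].

(iv) The highest weights of the composition factors of a Verma module of $\mathcal W$ are obtained from its highest weight by $S_N$ and by the reflections $P\to P-(P\cdot\alpha+m\kappa)\alpha$, where $m$ and $P\cdot\alpha+m\kappa$ are integers [5].

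Choose $\eta_0\in\Lambda$ such that $\xi=w\mu+p\eta_0-\rho$ is dominant. Apply (ii) to each term of (i), and then the duality (5). This gives a complex with the momenta (19), where $\eta=\eta_0-\eta'$. Its degrees are those of (19) after an overall shift.

The cohomology of this complex is the twisted reduction of $L$. To justify this, fix the dimension in the double complex and filter by the Sugawara energy. The energy is bounded below, has finite dimensional eigenspaces, and is lowered by the constant terms of the constraints. So quasi-isomorphisms can be tested with those terms dropped. This allows us to replace the resolution by $L$. It also allows us to discard all but finitely many of its terms, since their Fock modules start above the chosen dimension. The remaining bounded double complex computes the cohomology of the Fock complex.

By (iii), this cohomology is a sum of minimal model modules. A Fock module has the same composition factors as the Verma module with the same $P$. Indeed, the two are isomorphic for generic $P$, and the trace of any product of modes on a given level is a polynomial in $P$.

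The reflections in (iv) act on the labels by
$$(w,y,\eta)\to(s_\alpha w,\ y,\ s_\alpha\eta-r\alpha),\qquad r\in\mathbb Z.$$
Together with $S_N$ they preserve $S$ and act transitively on it. So a minimal model module occurring in the cohomology has the same set $S$ as $L_{\mu\nu}$. Its highest weight is a shortest vector of $S$, and it is therefore $L_{\mu\nu}$. The lowest dimension of $L_{\mu\nu}$ occurs exactly once in the whole complex, at $y=w$ and $\eta=0$. This proves the claim about the resolutions.

We can now find the cohomology on $L_{\mu\nu}\otimes F'_{P'}$ for any complex $P'$. Modulo $\kappa\mathbb Z$, the $i$-th component of $P(w,y,\eta)$ is
$$r_i=(w\mu)_i-\kappa\nu_1 ,$$
which does not depend on $y$ or $\eta$. These $N$ residues are distinct, because $\kappa\mathbb Z\cap\mathbb Z=p\mathbb Z$. Changing $w$ permutes them arbitrarily.

Choose $w$ by filling the positions $j=1,\dots,N$ in turn. If $-P'_j$ is congruent to a residue not yet used, put that residue in position $j$. Otherwise put any unused residue there. Then (15) holds for every term of the $w$-resolution. If $-P'\in S$, this choice of $w$ is the first label of $-P'$.

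By (14), the charge $Q$ commutes with the differential of the resolution. The resulting double complex is finite dimensional at each total dimension. By (18), at most one Fock module contributes to its cohomology. Hence
$$\sum_nt^n\dim H^n(Q;\,L_{\mu\nu}\otimes F'_{P'})=
\begin{cases}t^{\,n(w,y,\eta)}(1+t)^{N-1}, & P'=-P(w,y,\eta),\\[2pt] 0, & -P'\notin S.\end{cases}\tag{20}$$
This is the complete spectrum of $W_N$ minimal matter coupled to $W_N$-gravity. It is the one proposed in [10], with $n(w,y,\eta)$ equal to their twisted length.

Pure gravity is the case $p=N$, $q=N+1$ and $\mu=\nu=\rho$. The matter module is then one dimensional, and the matter currents drop out of (14). The momentum $k$ of section 1 is $qP'$, so the physical momenta are
$$k=N\,y\rho-(N+1)\,w\rho-N(N+1)\,\eta. \tag{21}$$

We show that (21) is equivalent to (1). Every $w\rho$ lies in $\rho+\Lambda$, we have $2\rho\in\Lambda$, and $0<|w\rho\cdot\alpha|<N$. So (21) implies (1).

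Conversely, let $k$ obey (1). The only point of $\rho+\Lambda$ in the open fundamental alcove at level $N$, or at level $N+1$, is $\rho$. Hence for some $w$ and $y$,
$$-k\equiv w\rho \pmod{N\Lambda},\qquad -k\equiv y\rho\pmod{(N+1)\Lambda}.$$
The vector $Ny\rho-(N+1)w\rho$ obeys the same two congruences as $k$. It thus differs from $k$ by an element of $N(N+1)\Lambda$, which is (21).

For $\alpha>0$, equation (21) gives
$$\Big\lfloor\frac{k\cdot\alpha}{N+1}\Big\rfloor-\Big\lfloor\frac{k\cdot\alpha}{N}\Big\rfloor=\eta\cdot\alpha+[\,y\rho\cdot\alpha<0\,]-[\,w\rho\cdot\alpha<0\,],$$
where a square bracket is $1$ if its condition holds and $0$ otherwise. The sum over $\alpha>0$ is $n(w,y,\eta)$, which proves (2). The states have oscillator level $(k^2-\rho^2)/(2N(N+1))$.

As a check, $k=w\rho$ gives the $N!$ canonical operators at $n=0$. The identity operator has $k=(2N+1)\rho$ and $n=-N(N-1)/2$, the ghost number of the $SL_2$ vacuum. For $N=3$, the Dynkin labels $(2,5)$, $(5,2)$ and $(5,5)$ give $n=-1$ at levels $1$, $1$ and $2$, as in [7].

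We can now settle the proposals of [1]. Its selection rule requires the momentum to be an integer combination of screening momenta. This is the condition $k\in\rho+\Lambda$. By (1) the rule is necessary for all $N$, but it is not sufficient.

The candidate operators of [1] have $k=Xw\rho$, where $X$ and the level $(X^2-1)(N-1)/24$ are integers. The values of $|k\cdot\alpha|$ are $X,2X,\dots,(N-1)X$. One of them is divisible by $N$ or $N+1$ exactly when $X$ has a common factor with $N(N+1)$. If there is no common factor, then $X$ is odd and $k\in\rho+\Lambda$. Thus
$$k=Xw\rho\ \text{ is physical}\quad\Longleftrightarrow\quad\gcd\big(X,\,N(N+1)\big)=1. \tag{22}$$
For $N=3$ every candidate passes this test. For $N=4$ the candidates with $X=5$, at level $3$, carry no physical state at any ghost number.

Finally, the Liouville factor $e^{i\beta_1\phi_1}$ has dimension $1-h$, where
$$h=\frac{m^2-1}{4N(N+1)},\qquad m=k\cdot\alpha_1 .$$
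For $N\geq3$, the numbers $y\rho\cdot\alpha_1$ and $w\rho\cdot\alpha_1$ in (21) range independently over $\pm1,\dots,\pm(N-1)$, and $\eta\cdot\alpha_1$ ranges over all integers. So $m$ takes exactly the integer values divisible by neither $N$ nor $N+1$. The dressed weights are therefore the Kac weights $h_{r,s}$ of the $(N,N+1)$ model, with $m=(N+1)r-Ns$, for which $N\nmid r$ and $(N+1)\nmid s$. They include the whole minimal table, and exclude its boundary lines.

Two questions remain open. The charge (14) is defined by a recursion, and we have no closed formula for it. We have also not shown that every nilpotent charge of the form (14), including the explicit ones of [2–4], is conjugate to ours. Our results on the spectrum refer to the charge constructed in section 3.
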